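\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{wide,label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\DIV}{div}

\begin{document}
\parindent=0pt
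\parskip=3pt

\title[Excited multi-solitons by contraction]{A short construction of excited
multi-solitons for the 5D energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the focusing energy-critical wave equation in dimension 5, we construct
solutions that converge in the energy space, as $t\to+\infty$, to a sum of $N$
Lorentz transforms of non-degenerate decaying excited states. For distinct
collinear speeds, this is a theorem of Yuan. The present proof is a short
contraction argument, and it applies to all distinct speeds. The error is split
into one piece for each soliton and one piece that solves a wave equation without
potential. The piece attached to a soliton is estimated in its rest frame by the
spectral theorem, and Kirchhoff's formula shows that the pieces are weakly coupled.
\end{abstract}
\maketitle

\section{Introduction}
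\subsection{Main result}
This paper is concerned with the focusing energy-critical wave equation
\begin{equation}\label{wave}
\Box u=f(u),\qquad \Box=\partial_t^2-\Delta,\quad f(u)=|u|^{\frac43}u,\quad
(t,x)\in\R\times\R^5 .
\end{equation}
Solutions are strong solutions: $\vec u=(u,\partial_tu)$ is continuous with values
in $\dot H^1\times L^2$, and $f(u)\in L^1_{t,\mathrm{loc}}L^2_x$. See~\cite{KM} for
the Cauchy theory.

Let $\Sigma$ be the set of nonzero $q\in\dot H^1(\R^5)$ such that
$\Delta q+f(q)=0$. Besides the ground state $W=(1+|x|^2/15)^{-3/2}$ and its images
under the symmetries, $\Sigma$ contains sign-changing functions~\cite{Ding}, known as
\emph{excited states}. The \emph{rest frame} of a speed $\bell\in\R^5$, $|\bell|<1$,
is given by the Lorentz transformation
\begin{equation}\label{frame}
s=\frac{t-\bell\cdot x}{\sqrt{1-|\bell|^2}},\qquad
y=x-\bell t+\bigg(\frac1{\sqrt{1-|\bell|^2}}-1\bigg)
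\frac{\bell\cdot(x-\bell t)}{|\bell|^2}\,\bell ,
\end{equation}
with $y=x$ if $\bell=0$. For $q\in\Sigma$, the function
$q_{\bell}(x-\bell t):=q(y)$ is a traveling wave of~\eqref{wave}.

For $q\in\Sigma$, set
\[
\cL=-\Delta-f'(q),\qquad \cZ_q=\{\psi\in\dot H^1:\cL\psi=0\}.
\]
Let $\mathfrak g$ be the space of conformal vector fields on $\R^5$. It is spanned by
$e_i$, $y$, $y_ie_j-y_je_i$ and $|y|^2e_i-2y_iy$, for $1\le i,j\le5$. Set
\[
X_\xi=\xi\cdot\nabla+\tfrac3{10}\DIV\xi,\qquad
\widetilde\cZ_q=\{X_\xi q:\xi\in\mathfrak g\}.
\]
Thus $\widetilde\cZ_q$ is spanned by $\partial_iq$, $\frac32q+y\cdot\nabla q$,
$y_i\partial_jq-y_j\partial_iq$ and $-3y_iq+|y|^2\partial_iq-2y_i\,y\cdot\nabla q$.
It is the part of $\cZ_q$ that comes from the symmetries (see~\cite{DKM}).

\begin{definition}
A state $q\in\Sigma$ is \emph{non-degenerate} if $\cZ_q=\widetilde\cZ_q$. It is
\emph{decaying} if $|q(y)|\lesssim\jb y^{-4}$ on $\R^5$.
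\end{definition}

States with both properties are obtained from those of~\cite{PMPP,MW} by a
translation and the Kelvin transformation, see~\cite[Remark 3.2]{DKM}. We prove the
following result.

\begin{theorem}[Excited multi-solitons]\label{thm}
Let $N\ge2$, let $q_1,\dots,q_N$ be non-degenerate decaying states, and let
$\bell_1,\dots,\bell_N\in\R^5$ be distinct, with $|\bell_n|<1$. Set
$Q_n(t,x)=q_{n,\bell_n}(x-\bell_nt)$ and $\vec Q_n=(Q_n,\partial_tQ_n)$. Then there are
$T>0$ and a solution $u$ of~\eqref{wave} on $[T,+\infty)$ such that
\begin{equation}\label{conv}
\lim_{t\to+\infty}\bigg\|\vec u(t)-\sum_{n=1}^N\vec Q_n(t)\bigg\|_{\dot H^1\times L^2}=0 .
\end{equation}
\end{theorem}

\begin{remark}
For collinear speeds, this is the main theorem of Yuan~\cite{Y2}. Collinearity plays no
role below. The proof also gives the rate $t^{-2}$ in~\eqref{conv}, see
Remark~\ref{rk:rate}.
\end{remark}

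\begin{remark}
Non-degeneracy is used only through Lemma~\ref{le:ker}. As in~\cite{Y2}, the decay
assumption makes the interactions of size $t^{-4}$, and it excludes the ground state.
\end{remark}

Multi-solitons of non-integrable equations are usually obtained by the method of
Merle~\cite{Me} and Martel~\cite{Ma}, which combines backward energy estimates with
compactness. C\^ote, Martel and Merle~\cite{CMM} added a topological argument for
unstable solitons, and C\^ote and Martel~\cite{CM} treated excited states of the
Klein-Gordon equation. For~\eqref{wave}, Martel and Merle~\cite{MM1} constructed
multi-solitons from ground states with collinear speeds. Yuan~\cite{Y1} allowed
non-collinear speeds under a smallness condition. Recently, Martel and Merle~\cite{MM2}
reached all speeds for ground states with a new energy functional. They expect it also
to improve the results on excited states of~\cite{Y2} and of its 4D
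counterpart~\cite{Y3}.

The proof in~\cite{Y2} belongs to this line of work. It needs the coercivity of the
boosted linearized operator and its localization to $N$ solitons, a corrected
energy-momentum functional, Brouwer's theorem, and the weak continuity of the flow,
which rests on the profile decomposition. We use none of these. Apart from textbook
facts, we only quote the Strichartz estimates for the free wave equation.

We write $u=\sum Q_n+v_0+v_1+\dots+v_N$. For $n\ge1$, the equation of $v_n$ contains
only the potential $f'(Q_n)$. In the rest frame of $Q_n$ it is autonomous, and the
spectral theorem solves it explicitly, unstable modes included. A source of size
$t^{-4}$ produces a kernel component $\psi_n$ of size $t^{-2}$ and a remainder of size
$t^{-3}$. Two terms could then prevent a contraction. The first is
$f''(Q_n)\psi_n^2$, which is again of size $t^{-4}$; it lies in the range of $\cL$, and
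so it produces only a remainder. The second is the coupling $f'(Q_m)v_n$, $m\ne n$.
Since $v_n$ is radiated by a localized source at distance about $t$ from $Q_m$,
Kirchhoff's formula shows that this term is smaller than $t^{-4}$. The other nonlinear
terms go into the equation of $v_0$, which has no potential.

Several ideas are borrowed. The separation of the kernel component and the cancellation
for $f''(Q_n)\psi_n^2$ come from~\cite{Y2}; Lemma~\ref{le:ker}\,(ii) is the
infinitesimal form of the argument given there. Attaching one unknown to each potential
goes back to Faddeev~\cite{Fa}, and our system resembles the inner-outer gluing schemes
of parabolic theory~\cite{CPM}. For wave equations, the closest work is that of
Chen~\cite{C1,C2}. He treats moving potentials in 3D, without zero modes, by Lorentz
transformations and estimates along timelike lines, and he constructs multi-solitons for
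a defocusing equation with potentials. Chen and Jendrej~\cite{CJ} obtained multi-kinks
by contraction, using a localized energy functional.

Section~\ref{S:2} solves the linearized equation around one state at rest.
Section~\ref{S:3} contains the interaction estimates and defines the decomposition.
The contraction argument is carried out in Section~\ref{S:4}.

\subsection{Notation}
We write $\jb y=(1+|y|^2)^{1/2}$ and $\partial=\nabla_{t,x}$. The bracket
$(\cdot,\cdot)$ is the $L^2(\R^5)$ product, or the pairing between $\dot H^{-1}$ and
$\dot H^1$. Implicit constants may depend on the $q_n$ and $\bell_n$, but never on the
times $T$ and $R$ introduced below.

\section{Spectral theory around one state}\label{S:2}
In this section, $q$ is a non-degenerate decaying state and $V=f'(q)$. The
finite-dimensional space $\cZ=\cZ_q$ carries the $\dot H^1$ norm, denoted by
$\|\cdot\|_\cZ$.

\subsection{The kernel of $\cL$}
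\begin{lemma}\label{le:ker}
Let $\psi,\phi\in\cZ$.
\begin{enumerate}
\item \emph{Decay.} We have $|\nabla^kq|\lesssim\jb y^{-4-k}$ for $k\le3$, and
$|\nabla^k\psi|\lesssim\|\psi\|_\cZ\jb y^{-3-k}$ for $k\le2$.
\item \emph{Cancellation.} There is $\Phi\in\dot H^1$ with $\cL\Phi=f''(q)\psi\phi$ and
$\|\Phi\|_{\dot H^1}\lesssim\|\psi\|_\cZ\|\phi\|_\cZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of (i). For $r\ge1$, the functions $q_r(y)=r^4q(ry)$ are uniformly bounded on
$\{\frac12<|y|<4\}$ and solve $\Delta q_r+r^{-10/3}f(q_r)=0$. Since $f\in C^2$, interior
elliptic estimates bound them in $C^3(\{1\le|y|\le2\})$. They also give
$q\in C^3(\R^5)$. This proves the bounds on $q$. By non-degeneracy, $\psi=X_\xi q$, where
$\xi\in\mathfrak g$ can be chosen linearly in $\psi$. Then
$|\nabla^k\xi|\lesssim\|\psi\|_\cZ\jb y^{2-k}$, and the bounds on $\psi$ follow.

Proof of (ii). With the same $\xi$, write $X=X_\xi=\xi\cdot\nabla+3\mu$, where
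$\mu=\frac1{10}\DIV\xi$. On the generators of $\mathfrak g$, one checks that $\mu$ is
affine, $\partial_i\xi_j+\partial_j\xi_i=4\mu\delta_{ij}$ and $\Delta\xi=-6\nabla\mu$.
Hence $\Delta X=(X+4\mu)\Delta$. From $-\Delta\phi=V\phi$ and $3qf''(q)=4V$, we get
\[
\cL(X\phi)=(X+4\mu)(V\phi)-VX\phi=(\xi\cdot\nabla V+4\mu V)\phi=f''(q)(Xq)\phi .
\]
Take $\Phi=X\phi$. By (i),
$|\nabla^k\Phi|\lesssim\|\psi\|_\cZ\|\phi\|_\cZ\jb y^{-2-k}$ for $k=0,1$, which gives the
$\dot H^1$ bound.
\end{proof}

\subsection{Spectral properties of $\cL$}
Since $V$ is bounded, $\cL$ is self-adjoint on $L^2$ with domain $H^2$, and
$D=|\cL|^{1/2}$ has domain $H^1$. Let $\Pi$ be the orthogonal projection of $\dot H^1$
onto $\cZ$. If $(\Psi_k)$ is an orthonormal basis of $\cZ$, then
$\Pi h=\sum_k(h,V\Psi_k)\Psi_k$, and $V\Psi_k\in H^1$ by Lemma~\ref{le:ker}. So $\Pi$
is also bounded from $L^2$ and from $\dot H^{-1}$ to $\cZ$.

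\begin{lemma}\label{le:spec}
The negative spectrum of $\cL$ consists of finitely many eigenvalues. Moreover, for all
$h\in H^1$,
\begin{equation}\label{fred}
\|h-\Pi h\|_{\dot H^1}\lesssim\|\cL h\|_{\dot H^{-1}}\lesssim\|Dh\|_{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
As $V\in L^{5/2}$, multiplication by $V$ is compact from $\dot H^1$ to $\dot H^{-1}$.
Hence $\cL:\dot H^1\to\dot H^{-1}$ is Fredholm with kernel $\cZ$, which gives the first
inequality. For the same reason, $(\cL h,h)\ge0$ on a subspace of finite codimension.
So the spectral subspace of $(-\infty,0)$ has a finite $L^2$-orthonormal basis $(Y_j)$,
with $\cL Y_j=-\lambda_j^2Y_j$ and $\lambda_j>0$. In particular $Y_j\in\dot H^{-1}$, and
for $\phi\in H^1$,
\[
\|D\phi\|_{L^2}^2=(\cL\phi,\phi)+2\sum_j\lambda_j^2(Y_j,\phi)^2
\lesssim\|\phi\|_{\dot H^1}^2 .
\]
Therefore
$|(\cL h,\phi)|\le\|Dh\|_{L^2}\|D\phi\|_{L^2}\lesssim\|Dh\|_{L^2}\|\phi\|_{\dot H^1}$.
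\end{proof}

\subsection{The linearized equation}
Let $\cY$ be the space of functions $F(s,y)$ on $(1,\infty)\times\R^5$ such that
\[
\|F\|_\cY=\sup_{R\ge1}R^{\frac72}\|F\|_{L^2((R,\infty)\times\R^5)}<\infty .
\]
Dots denote derivatives in $s$.

\begin{proposition}\label{pr:lin}
There is a linear map $S$ on $\cY$ such that $v=SF$ belongs to
$C([1,\infty);H^1)\cap C^1([1,\infty);L^2)$, solves $\ddot v+\cL v=F$, and has the
following properties for $s\ge1$.
\begin{enumerate}
\item \emph{General source.} If $\|F\|_\cY\le1$ and $\psi=\Pi v$, then
\[
\|\psi\|_\cZ\lesssim s^{-2},\qquad
\|\dot\psi\|_\cZ+\|\nabla_{s,y}(v-\psi)\|_{L^2}\lesssim s^{-3},\qquad
\|\ddot\psi\|_\cZ\lesssim s^{-3}+\|F(s)\|_{L^2}.
\]
\item \emph{Quadratic source.} If $F=f''(q)\phi_1\phi_2$, where
$\phi_i:[1,\infty)\to\cZ$ is continuous and $\|\phi_i(s)\|_\cZ\le s^{-2}$, then
$\|F\|_\cY\lesssim1$ and $\|\nabla_{s,y}v\|_{L^2}\lesssim s^{-3}$.
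\end{enumerate}
\end{proposition}
\begin{proof}
For $\tau,\lambda\in\R$ and $\omega=\sqrt{|\lambda|}$, set
\[
K(\tau,\lambda)=\one_{\tau>0}\frac{\sin\omega\tau}{\omega}\quad\text{if }\lambda\ge0,
\qquad
K(\tau,\lambda)=-\frac{e^{-\omega|\tau|}}{2\omega}\quad\text{if }\lambda<0,
\]
with $K(\tau,0)=\max(\tau,0)$. In all cases $\partial_\tau^2K+\lambda K=\delta_0$. Let
$K(\tau)=K(\tau,\cL)$ and
\[
v(s)=SF(s)=\int_1^\infty K(\sigma-s)F(\sigma)\dd\sigma .
\]
By Lemma~\ref{le:spec} and the spectral theorem, there is $\kappa>0$ such that the
operator norms on $L^2$ satisfy
\[
\|\partial_\tau K(\tau)\|+\|DK(\tau)\|\lesssim k(\tau),\qquad
\|K(\tau)\|\lesssim\jb\tau k(\tau),\qquad k(\tau)=\min(1,e^{\kappa\tau}).
\]
If $\|F\|_\cY\le1$, then $\int_R^{2R}\|F(\sigma)\|_{L^2}\dd\sigma\le R^{-3}$ for $R\ge1$.
We sum over dyadic intervals in the region $\sigma>s/2$, and we use
$k(\sigma-s)\le e^{-\kappa s/2}$ elsewhere. This gives
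\begin{equation}\label{basic}
\|v(s)\|_{L^2}\lesssim s^{-2},\qquad\|\dot v(s)\|_{L^2}+\|Dv(s)\|_{L^2}\lesssim s^{-3}.
\end{equation}
The continuity of $v$ and $\dot v$ follows by dominated convergence, and the equation
follows from that of $K$.

Proof of (i). Combine~\eqref{basic} and~\eqref{fred} with the bounds on $\Pi$, the
inclusion $\cZ\subset L^2$, and the identity $\ddot\psi=\Pi F-\Pi\cL v$.

Proof of (ii). By Lemma~\ref{le:ker}, $\|F(\sigma)\|_{L^2}\lesssim\sigma^{-4}$, and
$F(\sigma)=\cL\Phi$ with $\|\Phi\|_{\dot H^1}\lesssim\sigma^{-4}$. For $h\in L^2$,
\eqref{fred} gives
\[
|(K(\tau)F(\sigma),h)|=|(\cL K(\tau)h,\Phi)|
\lesssim\sigma^{-4}\|DK(\tau)h\|_{L^2}\lesssim\sigma^{-4}k(\tau)\|h\|_{L^2}.
\]
Hence $\|v(s)\|_{L^2}\lesssim s^{-3}$. We conclude by~\eqref{basic} and
$\|\nabla v\|_{L^2}^2\le\|Dv\|_{L^2}^2+(Vv,v)$.
\end{proof}

\section{Decomposition of the error around $N$ solitons}\label{S:3}
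Let $q_n$ and $\bell_n$ be as in Theorem~\ref{thm}. We call \emph{frame $n$} the
coordinates $(s_n,y_n)$ given by~\eqref{frame} for $\bell=\bell_n$, so that
$Q_n=q_n(y_n)$. We write $S_n$ and $\Pi_n$ for the operators of Section~\ref{S:2}
associated with $q_n$, acting in frame $n$. Set
\[
U=\sum_{n=1}^NQ_n,\qquad V_n=f'(Q_n),\qquad\rho_n=\jb{y_n}^{-\frac{16}3}.
\]
Then $|V_n|\lesssim\rho_n$ and $|f''(Q_n)|\lesssim\jb{y_n}^{-4/3}$.

Fix $T\gg1$. For $R\ge T$, define
\[
\Gamma_R=\{(t,x):t>R,\ |x|<t\},\qquad\|g\|_R=\|g\|_{L^2(\Gamma_R)},\qquad
\|g\|_{p,r,R}=\|\one_{\Gamma_R}g\|_{L^p_tL^r_x}.
\]
Functions given only on $\Gamma_T$ are extended by zero, but their derivatives are taken
in the open set $\Gamma_T$. Since $|y_n|\simeq|x-\bell_nt|$ and the speeds are distinct,
we have on $\Gamma_T$
\begin{equation}\label{geom}
s_n\simeq t,\qquad\jb{y_n}\lesssim t,\qquad
\jb{y_n}+\jb{y_m}\gtrsim t\quad\text{for }m\ne n .
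\end{equation}
In particular, $\Gamma_T\subset\{s_n>1\}$. Changes of frame preserve $\Box$ and the
Lebesgue measure. Hence, for $a>\frac12$,
\begin{align}
\|g(s_n)\|_{L^2(\mathrm{d}y_n)}\le s_n^{-a}\ \text{ for all }s_n\ge1
&\implies\|g\|_R\lesssim R^{\frac12-a},\label{transfer}\\
\|g\|_R\le R^{-a}\ \text{ for all }R\ge T
&\implies\|g\|_{1,2,R}\lesssim R^{\frac12-a}.\label{dyadic}
\end{align}
The second implication is the Cauchy-Schwarz inequality on dyadic time intervals. It
also shows that $\one_{\Gamma_T}g\in L^1L^2$ in every frame.

For $g\in L^1((T,\infty);L^2)$, the unique solution of $\Box h=g$ whose energy tends to
zero as $t\to+\infty$ is
\[
Eg(t)=\int_t^\infty\frac{\sin((\tau-t)\sqrt{-\Delta})}{\sqrt{-\Delta}}\,g(\tau)\dd\tau .
\]
We use two classical facts. The first is the Strichartz
estimate~\cite[Corollary~1.3]{KT}: on any time interval $(R,\infty)$,
\begin{equation}\label{stri}
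\|\partial Eg\|_{L^\infty L^2}+\|Eg\|_{L^\infty L^{10/3}}+\|Eg\|_{L^{7/3}L^{14/3}}
+\|Eg\|_{L^2L^5}\lesssim\|g\|_{L^1L^2}.
\end{equation}
The second is that $E$ is the convolution with the advanced fundamental solution of
$\Box$, which is Lorentz invariant. For compactly supported $g$, it is given in the sense
of distributions by Kirchhoff's formula
\begin{equation}\label{kirch}
Eg(t,x)=\frac1{8\pi^2}\int_{\R^5}\bigg(\frac{g(t+|\eta|,x+\eta)}{|\eta|^3}
-\frac{\partial_tg(t+|\eta|,x+\eta)}{|\eta|^2}\bigg)\dd\eta .
\end{equation}
(Insert the spherical means formula~\cite[\S2.4]{Ev} in the definition of $E$, and
integrate by parts in $|\eta|$.) The future cone of a point of $\Gamma_R$ stays in
$\Gamma_R$, at a positive distance from the boundary. So \emph{the values of $Eg$ in
$\Gamma_R$ depend only on those of $g$ in $\Gamma_R$}. Moreover, if $g$ is a function on
$\Gamma_T$ as in~\eqref{dyadic}, then \emph{$Eg$ may be computed in any frame}: apply
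Lorentz invariance to $\one_{t<k}\,g$ and let $k\to\infty$.

We begin with the estimate that decouples the solitons.

\begin{lemma}[Decoupling]\label{le:dec}
Let $m\ne n$, and let $g$ be a function on $\Gamma_T$ with $\|g\|_R=O(R^{-a})$ for some
$a>\frac12$. Then, for $R\ge T$,
\[
\|\rho_mEg\|_R\lesssim R^{-3}\big\|\jb{y_n}^{\frac{13}3}g\big\|_R
+R^{-2}\big\|\jb{y_n}^{\frac{13}3}\partial_{s_n}g\big\|_R .
\]
\end{lemma}
\begin{proof}
Replacing $g$ by $\chi(t/k)g$, with $\chi$ a smooth cut-off and $k\to\infty$, we may
assume that $g$ vanishes for large $t$. For $j=2,3$, let $\nu_j$ be the measure
$|\eta|^{-j}\mathrm{d}\eta$ on the light cone $\{\zeta=(|\eta|,\eta)\}$. The measure
$|\eta|^{-1}\mathrm{d}\eta$ is Lorentz invariant, and a change of frame multiplies
$|\eta|$ by a factor bounded above and below. So $\nu_j$ is comparable to its analogue in
any frame. For $z=(t,x)$, set $A_jh(z)=\int h(z+\zeta)\dd\nu_j(\zeta)$.
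Formula~\eqref{kirch} in frame $n$ gives
\begin{equation}\label{point}
|Eg|\lesssim A_3|g|+A_2|\partial_{s_n}g|\quad\text{a.e. in }\Gamma_R .
\end{equation}
For each $i$, computing in frame $i$ and using $\frac{16}3>5>j$, we find
\begin{equation}\label{schur}
\int\rho_i(z\pm\zeta)\dd\nu_j(\zeta)\lesssim
\int_{\R^5}\frac{\mathrm{d}\eta}{\jb{y_i(z)\pm\eta}^{16/3}|\eta|^j}
\lesssim\jb{y_i(z)}^{-j}.
\end{equation}
Let $h\ge0$. By~\eqref{geom}, $\jb{y_n}\jb{y_m}\gtrsim R$ on $\Gamma_R$. Hence the
Cauchy-Schwarz inequality and~\eqref{schur} with $i=n$ give, on $\Gamma_R$,
\[
\rho_m^2(A_jh)^2\le\rho_m^2\,A_j(\rho_n)\,A_j(h^2/\rho_n)
\lesssim R^{-j}\rho_m\,A_j(h^2/\rho_n).
\]
We integrate over $\Gamma_R$, and use Fubini's theorem and~\eqref{schur} with $i=m$:
\[
\|\rho_mA_jh\|_R^2\lesssim R^{-j}\int_{\Gamma_R}\frac{h^2}{\rho_n}\jb{y_m}^{-j}
\lesssim R^{-2j}\int_{\Gamma_R}\jb{y_n}^{\frac{16}3+j}h^2 .
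\]
Since $\frac{16}3+j\le\frac{26}3$, the lemma follows from~\eqref{point}.
\end{proof}

Next, we expand the nonlinearity. Set
\begin{gather*}
G=f(U)-\sum_{n=1}^Nf(Q_n),\qquad G_n=\frac{\rho_n}{\rho_1+\dots+\rho_N}\,G,\\
\cN(v)=f(U+v)-f(U)-\sum_{n=1}^N\Big(V_nv+\tfrac12f''(Q_n)v^2\Big).
\end{gather*}

\begin{lemma}[Nonlinear interactions]\label{le:int}
On $\Gamma_T$, for all $n$ and all $v,\tilde v\in\R$,
\begin{gather}
|G_n|+|\partial G_n|\lesssim t^{-4}\rho_n,\label{estG}\\
|\cN(v)-\cN(\tilde v)|\lesssim
\big(t^{-4}+|v|^{\frac43}+|\tilde v|^{\frac43}\big)|v-\tilde v|.\label{estN}
\end{gather}
\end{lemma}
\begin{proof}
Fix a point of $\Gamma_T$, and let $i$ be an index for which $\jb{y_i}$ is smallest there.
For $m\ne i$, \eqref{geom} gives $|Q_m|+|\partial Q_m|\lesssim\min(t^{-4},\jb{y_i}^{-4})$.
Since $f''$ is H\"older continuous of exponent $\frac13$, we obtain, for $m\ne i$,
\begin{align*}
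|f(U)-f(Q_i)|+|f(Q_m)|&\lesssim t^{-4}\rho_i,\\
|f'(U)-V_i|+|V_m|&\lesssim t^{-4}\jb{y_i}^{-\frac43},\\
|f''(U)-f''(Q_i)|+|f''(Q_m)|&\lesssim t^{-\frac43}.
\end{align*}
Now $\partial G=\sum_m(f'(U)-V_m)\partial Q_m$, with $|f'(U)|+|V_m|\lesssim\rho_i$ and
$|\partial Q_i|\lesssim\jb{y_i}^{-4}$. So $|G|+|\partial G|\lesssim t^{-4}\rho_i$, and
\eqref{estG} follows because $|\partial\rho_m|\lesssim\rho_m$. Finally,
$f'(U+v)=f'(U)+f''(U)v+O(|v|^{4/3})$, so
\[
|\cN'(v)|\lesssim t^{-4}+t^{-\frac43}|v|+|v|^{\frac43}\lesssim t^{-4}+|v|^{\frac43}.
\qedhere
\]
\end{proof}

We can now define the decomposition. The unknowns are the source terms. Let $\cX$ be the
Banach space of tuples $\bF=(F_0,F_1,\dots,F_N)$ of functions on $\Gamma_T$ with finite
norm
\[
\|\bF\|_\cX=\sup_{R\ge T}\bigg(R^{\frac{18}5}\|F_0\|_{1,2,R}
+\sum_{n=1}^N\Big(R^{\frac72}\|F_n\|_R+R^2[F_n]_{n,R}\Big)\bigg),
\]
where
$[g]_{n,R}=\|\jb{y_n}^{13/3}g\|_R+\|\jb{y_n}^{13/3}\partial_{s_n}g\|_R$.
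By~\eqref{estG},
\[
\|G_n\|_R\lesssim R^{-\frac72},\qquad
[G_n]_{n,R}\lesssim\|t^{-4}\jb{y_n}^{-1}\|_R\lesssim R^{-2}.
\]
So there is $M$, independent of $T$, such that $\|(0,G_1,\dots,G_N)\|_\cX\le M/2$. Let
$\cB$ be the closed ball of $\cX$ with center $0$ and radius $M$.

For $\bF\in\cB$ and $1\le n\le N$, \eqref{geom} gives $\|F_n\|_\cY\lesssim\|\bF\|_\cX$ in
frame $n$. We define, on $\{s_n\ge1\}$,
\[
\psi_n=\Pi_nS_nF_n,\qquad B_n=\tfrac12f''(Q_n)\psi_n^2,\qquad
v_n=S_n(F_n+B_n),\qquad w_n=v_n-\psi_n .
\]
We also set $v_0=w_0=EF_0$ and, on $\Gamma_T$,
\[
\psi=\sum_{n=1}^N\psi_n,\qquad w=\sum_{n=0}^Nw_n,\qquad v=\sum_{n=0}^Nv_n=\psi+w .
\]
Since $\Box=\partial_{s_n}^2-\Delta_{y_n}$ and $-\Delta_{y_n}\psi_n=V_n\psi_n$, we have for
$n\ge1$
\begin{equation}\label{eqv}
\Box v_n=V_nv_n+F_n+B_n,\qquad\Box w_n=V_nw_n+F_n+B_n-\partial_{s_n}^2\psi_n .
\end{equation}

All these functions vanish when $\bF=0$. For such a function $A=A(\bF)$ and a seminorm
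$\|\cdot\|$, possibly the absolute value at a point, we write
\[
\|A\|\preceq c\quad\text{if}\quad
\|A(\bF)-A(\tilde\bF)\|\lesssim c\,\|\bF-\tilde\bF\|_\cX
\ \text{ for all }\bF,\tilde\bF\in\cB .
\]
Taking $\tilde\bF=0$, this implies $\|A(\bF)\|\lesssim c$. Consequently, by the identity
$AB-\tilde A\tilde B=(A-\tilde A)B+\tilde A(B-\tilde B)$, such bounds can be multiplied
by means of H\"older's inequality, like ordinary ones.

\begin{proposition}[Bounds on the decomposition]\label{pr:dec}
Let $R\ge T$ and $1\le m\le N$.
\begin{enumerate}
\item \emph{Kernel components.} For $1\le n\le N$, on $\Gamma_T$,
\[
|\psi_n|+|\partial\psi_n|+t\,|\partial_{s_n}\psi_n|\preceq t^{-2}\jb{y_n}^{-3}.
\]
If $n\ne m$, then
$\|\jb{y_m}^{-1}\psi_n\|_R+\|\jb{y_m}^{-1}\partial\psi_n\|_R\preceq R^{-5/2}$.
\item \emph{Energy.} For $0\le n\le N$,
$\|\partial w_n\|_R+\|\jb{y_m}^{-1}w_n\|_R\preceq R^{-5/2}$.
\item \emph{Strichartz norms.} For $0\le n\le N$,
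$\|w_n\|_{2,5,R}+\|w_n\|_{\infty,10/3,R}\preceq R^{-2}$.
\item \emph{Coupling.} For $0\le n\le N$ with $n\ne m$, $\|\rho_mv_n\|_R\preceq R^{-18/5}$.
\item \emph{Representation.} We have $v=E\Box v$ in $\Gamma_T$, and
$\|\Box v\|_{1,2,R}\lesssim R^{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
On a time slice of any frame, $y_m$ is an affine function of the space variable, with a
fixed invertible linear part. So Hardy's inequality holds there with the weight
$\jb{y_m}^{-1}$.

\textbf{Step 1.} The case $n=0$. By~\eqref{stri}, the norms in (iii) are
$\preceq R^{-18/5}$, and $\|\partial w_0(t)\|_{L^2}\preceq t^{-18/5}$. Hardy's inequality
then gives (ii). H\"older's inequality gives (iv), since $\rho_m\in L^\infty_tL^{10/3}_x$.
From now on, $n\ge1$.

\textbf{Step 2.} Proof of (i) and (ii). The map $F_n\mapsto\psi_n$ is linear, so the
pointwise bound in (i) follows from Proposition~\ref{pr:lin}\,(i) and
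Lemma~\ref{le:ker}\,(i). For $m\ne n$, \eqref{geom} gives
\[
\jb{y_m}^{-1}\jb{y_n}^{-3}\lesssim t^{-1}\big(\jb{y_m}^{-3}+\jb{y_n}^{-3}\big).
\]
As $\jb y^{-3}\in L^2$, this proves the rest of (i). We also deduce
\begin{equation}\label{estB}
|B_n|+|\partial_{s_n}B_n|\preceq t^{-4}\jb{y_n}^{-\frac{22}3},
\qquad\text{hence}\quad[B_n]_{n,R}\preceq R^{-\frac72}.
\end{equation}
Next, $w_n=(1-\Pi_n)S_nF_n+S_nB_n$, and
$B_n-\tilde B_n=\frac12f''(Q_n)(\psi_n+\tilde\psi_n)(\psi_n-\tilde\psi_n)$. The two parts of
Proposition~\ref{pr:lin} thus give
\[
\|\nabla_{s_n,y_n}w_n(s_n)\|_{L^2}\preceq s_n^{-3}\quad\text{for }s_n\ge1 .
\]
Now (ii) follows from Hardy's inequality and~\eqref{transfer}.

In frame $n$, the energies of $v_n$ and $w_n$ tend to zero as $s_n\to+\infty$. By the
same estimates, the right-hand sides of~\eqref{eqv} belong to $L^1((1,\infty);L^2)$. By
uniqueness in that frame and the properties of $E$,
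\begin{equation}\label{rep}
v_n=E\Box v_n\quad\text{and}\quad w_n=E\Box w_n\quad\text{in }\Gamma_T .
\end{equation}

\textbf{Step 3.} Proof of (iii). We estimate the terms of $\Box w_n$ in~\eqref{eqv} by (ii),
the definition of $\cX$, \eqref{estB} and the bound on $\ddot\psi$ in
Proposition~\ref{pr:lin}. This gives $\|\Box w_n\|_R\preceq R^{-5/2}$, and
by~\eqref{dyadic},
\begin{equation}\label{boxw}
\|\Box w_n\|_{1,2,R}\preceq R^{-2}.
\end{equation}
We conclude by~\eqref{rep} and~\eqref{stri}.

\textbf{Step 4.} Proof of (iv) and (v). By (i) and (ii),
\[
\|\jb{y_n}^{-1}v_n\|_R\preceq R^{-\frac32},\qquad
\|\partial_{s_n}v_n\|_R\preceq R^{-\frac52}.
\]
Moreover, $\jb{y_n}^{13/3}|V_n|\lesssim\jb{y_n}^{-1}$ and $\partial_{s_n}V_n=0$. Since
$[F_n+B_n]_{n,R}\preceq R^{-2}$, \eqref{eqv} gives
\[
\big\|\jb{y_n}^{\frac{13}3}\Box v_n\big\|_R\preceq R^{-\frac32},\qquad
\big\|\jb{y_n}^{\frac{13}3}\partial_{s_n}\Box v_n\big\|_R\preceq R^{-2}.
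\]
By~\eqref{rep} and Lemma~\ref{le:dec}, $\|\rho_mv_n\|_R\preceq R^{-9/2}+R^{-4}$, which
implies (iv). Finally, $\|\Box v_n\|_{1,2,R}\lesssim R^{-1}$ by~\eqref{dyadic}. Together
with~\eqref{rep} and $v_0=EF_0$, this proves (v).
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{S:4}
The main step is to solve the equation inside the light cone.

\begin{proposition}[Solution in the cone]\label{pr:cone}
For every large enough $T$, there is a function $v$ on $\Gamma_T$ such that
$g=f(U+v)-\sum_nf(Q_n)$ satisfies
\[
\|g\|_{1,2,R}\lesssim R^{-1}\ \text{ for all }R\ge T,\qquad v=Eg\ \text{ in }\Gamma_T .
\]
\end{proposition}

\subsection{From Proposition~\ref{pr:cone} to Theorem~\ref{thm}}\label{SS:ext}
The region $\Omega=\{t>T,\ |x|\ge t\}$ contains no soliton and does not influence
$\Gamma_T$, so only a small data problem remains. Let
$\mathcal S=L^{7/3}((T,\infty);L^{14/3})$. By H\"older's inequality,
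\[
\|f(a)-f(b)\|_{L^1L^2}\lesssim
(\|a\|_{\mathcal S}+\|b\|_{\mathcal S})^{\frac43}\|a-b\|_{\mathcal S}.
\]
On $\Omega$ we have $|Q_n|\lesssim|x|^{-4}$, so
$\|\one_\Omega Q_n\|_{\mathcal S}\lesssim T^{-5/2}$. Consider the map
\[
\varepsilon\mapsto E\bigg[\one_{\Gamma_T}g
+\one_\Omega\Big(f(U+\varepsilon)-\sum_{n=1}^Nf(Q_n)\Big)\bigg]
\]
on the ball $\|\varepsilon\|_{\mathcal S}\le T^{-1/2}$. By~\eqref{stri}, its values have norm
$O(T^{-1})$ and its Lipschitz constant is $O(T^{-2/3})$. For large $T$, it therefore has a
fixed point $\varepsilon$.

In $\Gamma_T$, we have $\varepsilon=Eg=v$. Hence the expression in brackets equals
$f(U+\varepsilon)-\sum_nf(Q_n)$ on the whole half-space $t>T$. Since
$\Box U=\sum_nf(Q_n)$, the function $u=U+\varepsilon$ solves~\eqref{wave}. Since
$\Box\varepsilon\in L^1L^2$, the pair $(\varepsilon,\partial_t\varepsilon)$ is continuous in
$\dot H^1\times L^2$, and by~\eqref{stri} it tends to zero as $t\to+\infty$. This
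proves~\eqref{conv}.

\subsection{The contraction estimate}
For $\bF\in\cB$, define $\cT(\bF)=(F_0^+,\dots,F_N^+)$ by
\begin{equation}\label{map}
\begin{aligned}
F_n^+&=G_n+V_n(v-v_n)\qquad(1\le n\le N),\\
F_0^+&=\cN(v)+\frac12\sum_{n=1}^Nf''(Q_n)(v^2-\psi_n^2).
\end{aligned}
\end{equation}

\begin{lemma}\label{le:contr}
For all $\bF,\tilde\bF\in\cB$, we have
$\|\cT(\bF)-\cT(\tilde\bF)\|_\cX\lesssim T^{-\frac1{15}}\|\bF-\tilde\bF\|_\cX$.
\end{lemma}
\begin{proof}
The labels (i)--(iv) refer to Proposition~\ref{pr:dec}.

\emph{Estimate on $F_n^+$.} The term $G_n$ does not depend on $\bF$, and $v-v_n$ is the sum
of the $v_m$ with $0\le m\le N$, $m\ne n$. By (iv),
\[
\|V_n(v-v_n)\|_R\preceq R^{-\frac{18}5}=R^{-\frac1{10}}R^{-\frac72}.
\]
From $\jb{y_n}^{13/3}|V_n|\lesssim\jb{y_n}^{-1}$, $\partial_{s_n}V_n=0$, (i) and (ii), we get
\[
[V_n(v-v_n)]_{n,R}\preceq R^{-\frac52}=R^{-\frac12}R^{-2}.
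\]

\emph{Estimate on $\cN(v)$.} By (i) and (iii), $\|v\|_{2,5,R}\preceq R^{-3/2}$ and
$\|v\|_{\infty,10/3,R}\preceq R^{-2}$. Also $\|t^{-4}\|_{1,5,R}\lesssim R^{-2}$. By
H\"older's inequality,
\begin{align*}
\|t^{-4}(v-\tilde v)\|_{1,2,R}&\le\|t^{-4}\|_{1,5,R}\,\|v-\tilde v\|_{\infty,10/3,R},\\
\big\||v|^{\frac43}(v-\tilde v)\big\|_{1,2,R}&\le
\|v\|_{\infty,10/3,R}^{\frac13}\,\|v\|_{2,5,R}\,\|v-\tilde v\|_{2,5,R}.
\end{align*}
Hence~\eqref{estN} gives
\[
\|\cN(v)\|_{1,2,R}\preceq R^{-4}+R^{-\frac{11}3}\lesssim R^{-\frac1{15}}R^{-\frac{18}5}.
\]

\emph{Estimate on the quadratic terms.} We write
\[
v^2-\psi_n^2=w^2+2\psi w+(\psi+\psi_n)(\psi-\psi_n).
\]
Since $f''(Q_n)\in L^\infty_tL^{10}_x$, (iii) gives
$\|f''(Q_n)w^2\|_{1,2,R}\preceq R^{-4}$. For the other two terms, (i) and (ii) give
\[
|\psi|+|\psi_n|\preceq t^{-2},\qquad
\|f''(Q_n)w\|_R+\|f''(Q_n)(\psi-\psi_n)\|_R\preceq R^{-\frac52},
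\]
because $|f''(Q_n)|\lesssim\jb{y_n}^{-1}$. As
$\|t^{-2}\|_{L^2(R,\infty)}\lesssim R^{-3/2}$, the Cauchy-Schwarz inequality in time yields
\[
\|f''(Q_n)(v^2-\psi_n^2)\|_{1,2,R}\preceq R^{-4}=R^{-\frac25}R^{-\frac{18}5}.
\]
Each estimate gains at least the factor $R^{-1/15}\le T^{-1/15}$ over the norm of $\cX$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{pr:cone}}
We have $\cT(0)=(0,G_1,\dots,G_N)$, whose norm is at most $M/2$. By Lemma~\ref{le:contr},
for large $T$, $\cT$ is a contraction of $\cB$ into itself. Let $\bF$ be its fixed point.
From $\Box v_0=F_0$, \eqref{eqv}, \eqref{map} and $\sum_nG_n=G$, we obtain in $\Gamma_T$
\begin{align*}
\Box v&=F_0+\sum_{n=1}^N(V_nv_n+F_n+B_n)\\
&=\cN(v)+G+\sum_{n=1}^N\Big(V_nv+\tfrac12f''(Q_n)v^2\Big)
=f(U+v)-\sum_{n=1}^Nf(Q_n).
\end{align*}
Proposition~\ref{pr:cone} now follows from Proposition~\ref{pr:dec}\,(v). This finishes
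the proof of Theorem~\ref{thm}.\qed

\begin{remark}[Rate of convergence]\label{rk:rate}
The norm in~\eqref{conv} is $O(t^{-2})$. Indeed, in \S\ref{SS:ext}, \eqref{stri} and the
smallness of $\varepsilon$ give $\|\one_{t>R}\,\varepsilon\|_{\mathcal S}\lesssim R^{-1}$. So
$\one_\Omega\Box\varepsilon$ is $O(R^{-7/3})$ in $L^1((R,\infty);L^2)$. Let
$\chi=\chi(x/t)$ be smooth, compactly supported in $|x/t|<1$, and equal to $1$ near each
$\bell_n$. In $\Gamma_T$, Proposition~\ref{pr:dec}\,(i) gives
\[
\Box(\varepsilon-\chi\psi)=\Box w+\Box\big((1-\chi)\psi\big)
=\Box w+(1-\chi)\sum_{n=1}^N\partial_{s_n}^2\psi_n+O(t^{-6}).
\]
This is $O(R^{-2})$ in the norm $\|\cdot\|_{1,2,R}$, by~\eqref{boxw} and
Proposition~\ref{pr:lin}\,(i). As $\|\partial(\chi\psi)(t)\|_{L^2}\lesssim t^{-2}$, the
energy estimate for $\varepsilon-\chi\psi$ gives
$\|\partial\varepsilon(t)\|_{L^2}\lesssim t^{-2}$.
\end{remark}

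\end{document}
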